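\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\diam}{diam}

\title[Harmonic functions in $C^{1,1}$ domains]{Dirichlet heat kernels and harmonic functions in $C^{1,1}$ domains for $x$-dependent rectilinear stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

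\begin{document}

\begin{abstract}
We prove sharp two-sided estimates of the Dirichlet heat kernel, of the Green function, and of harmonic functions with arbitrary nonnegative exterior data for $x$-dependent rectilinear stable processes in bounded $C^{1,1}$ domains. The coefficients are Lipschitz and satisfy a condition which prevents jumps from focusing. The bounds are given by chains of boundedly many jumps. For $\alpha<d-1$ an example shows that in balls neither the Lipschitz regularity nor the constant in our condition can be relaxed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\in(0,2)$, $d\ge2$, and let $\sigma$ be a finite measure on the unit sphere $\Sp$ whose support spans $\Rd$. Let $Z$ be the symmetric $\alpha$-stable process with L\'evy measure
$$
\nu(U)=\int_{\Sp}\int_{\R}1_U(s\theta)\,\frac{ds}{|s|^{1+\alpha}}\,\sigma(d\theta).
$$
We study the strong solution of
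\begin{equation}\label{sde}
dX_t=A(X_{t-})\,dZ_t,\qquad X_0=x\in\Rd,
\end{equation}
where the $d\times d$ matrices $A(x)$ satisfy, in the operator norm,
$$
\|A(x)\|\le\eta_1,\qquad \|A(x)^{-1}\|\le\eta_2,\qquad \|A(x)-A(y)\|\le\eta_3|x-y|.
$$
The main example is $\sigma=c\sum_i\delta_{e_i}$. Then $X$ is the \emph{$x$-dependent rectilinear $\alpha$-stable process}. It jumps only along the columns $a_i(x)$ of $A(x)$, and for a suitable $c$ its generator is $-\sum_i(-\partial^2_{a_i(x)})^{\alpha/2}$.

Let $D$ be a bounded connected $C^{1,1}$ open set, $\delta$ the signed distance to $\partial D$ (positive in $D$), and $\tau_D$ the first exit time from $D$. We write $p_D(t,x,y)$ for the transition density of $X$ killed at $\tau_D$, and $G_D=\int_0^\infty p_D\,dt$ for its Green function. The harmonic function with Borel exterior data $g:D^c\to[0,\infty]$ is
$$
u_g(x)=\Ee^x g(X_{\tau_D}),\qquad x\in D.
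$$
Kulczycki and Ryznar \cite{KR26} found sharp estimates of $u_g$ when $D$ is a ball and $g$ is radial. Their bound does not involve the directions $a_i(x)$. For general $g$ the answer has to involve them, and the purpose of this paper is to find it.

We multiply kernels by integrating over $D$, that is, $(UV)(x,y)=\int_DU(x,w)V(w,y)\,dw$. For $t>0$, $r=t^{1/\alpha}$ and $\rho\in(0,\infty]$ put
$$
K^\rho_t(x,y)=r^{-d}\int_{\Sp}\int_{|s|\le\rho}1_{\{|x+sA(x)\theta-y|<r\}}\,\frac{t\,ds}{(r+|s|)^{1+\alpha}}\,\sigma(d\theta).
$$
This kernel describes one jump of length parameter at most $\rho$, blurred at scale $r$. In the rectilinear case it lives on $d$ tubes of radius $r$ around the lines $x+\R a_i(x)$. Given an integer $N$ and $t_0>0$, put
$$
\phi_t(x)=1\wedge\frac{\delta(x)^{\alpha/2}}{\sqrt t},\qquad
\Psi_t(x,y)=\phi_t(x)\,(K_t^\rho)^N(x,y)\,\phi_t(y),\qquad
\Gamma=\int_0^{t_0}\Psi_t\,dt .
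$$
Long jumps within $D$, and jumps out of $D$, are described by
$$
\calJ f(x)=\int_{|z|>\rho}(f1_D)(x+A(x)z)\,\nu(dz),\qquad
\calN g(x)=\int(g1_{D^c})(x+A(x)z)\,\nu(dz).
$$
Finally, let $\Psi_t^{(0)}=\Psi_t$ and
$$
\Psi^{(n)}_t=\int_{s_0+\dots+s_n=t}\Psi_{s_0}\calJ\Psi_{s_1}\cdots\calJ\Psi_{s_n}\,ds_1\cdots ds_n,
\qquad
\vartheta=\eta_2\eta_3\diam D .
$$
We write $\approx$ for comparability with constants depending only on $\alpha,d,\sigma,\eta_1,\eta_2,\eta_3$ and $D$. Our main result is the following.

\begin{theorem}\label{main}
There exist $\rho,t_0,c,C\in(0,\infty)$ and an integer $N$ such that the following holds for $0<t\le t_0$, every $x\in D$ and almost every $y\in D$.

{\rm(i)} We have
$$
\sum_{n=0}^\infty c^{n+1}\Psi_t^{(n)}(x,y)\le p_D(t,x,y)\le\sum_{n=0}^\infty C^{n+1}\Psi_t^{(n)}(x,y),
$$
and both series converge in $L^1(D,dy)$.

{\rm(ii)} If $\vartheta<1$, then there is an integer $M$ such that
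$$
p_D(t,x,y)\approx\sum_{n=0}^M\Psi_t^{(n)}(x,y),\qquad
G_D(x,y)\approx\Gamma_*(x,y):=\sum_{n=0}^M\big(\Gamma(\calJ\Gamma)^n\big)(x,y).
$$

{\rm(iii)} If $\vartheta<1$, then for all Borel $g\ge0$, with constants independent of $g$,
$$
u_g(x)\approx\int_D\Gamma_*(x,y)\,\calN g(y)\,dy .
$$
\end{theorem}

In balls, and more generally in convex sets, a single term is enough.

\begin{theorem}\label{convex}
Assume in addition that $D$ is convex, $B(x_0,r_1)\subset D\subset B(x_0,r_2)$ and $\vartheta<r_1/r_2$. For a ball this means $\vartheta<1$. Take $\rho=\infty$. Then there exist $N$ and $t_0$ such that for $0<t\le t_0$, every $x\in D$, almost every $y\in D$ and all Borel $g\ge0$,
\begin{gather*}
p_D(t,x,y)\approx\Big(1\wedge\frac{\delta(x)^{\alpha/2}}{\sqrt t}\Big)\Big(1\wedge\frac{\delta(y)^{\alpha/2}}{\sqrt t}\Big)(K_t^\infty)^N(x,y),\\
G_D(x,y)\approx\Gamma(x,y),\qquad u_g(x)\approx\int_D\Gamma(x,y)\,\calN g(y)\,dy .
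\end{gather*}
\end{theorem}

\begin{corollary}\label{plane}
In the setting of Theorem \ref{convex} let $d=2$ and $\alpha>1$. Then
$$
G_D(x,y)\approx|x-y|^{\alpha-2}\Big(1\wedge\frac{\delta(x)}{|x-y|}\Big)^{\alpha/2}\Big(1\wedge\frac{\delta(y)}{|x-y|}\Big)^{\alpha/2}.
$$
\end{corollary}

The heat kernel bound in Theorem \ref{convex} is at most $Ct^{-d/\alpha}$. Hence the next result shows that its hypotheses cannot be weakened.

\begin{proposition}\label{example}
Let $Z$ be rectilinear, $\alpha<d-1$, $D=B(0,1)$, $\beta\in(0,1)$ and $\kappa>0$. There is a Lipschitz $A$ with $\vartheta<1+\kappa$ and $\|A-I\|_{C^\beta}<\kappa$ such that $p_D(t,x,\cdot)$ is not essentially bounded, for all small $t$ and all $x$ in some ball.
\end{proposition}

\begin{remark}
The condition $\vartheta<1$ is void for constant $A$. For every Lipschitz $A$ it holds in all domains of small diameter, so (iii) describes nonnegative harmonic functions locally, up to the boundary, without any restriction on $\eta_3$. Our theorems do not contain the radial estimate of \cite{KR26}, which holds for continuous $A$. We do not determine the smallest possible $N$ and $M$.
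\end{remark}

For the isotropic stable process, sharp estimates in $C^{1,1}$ domains were obtained for the Green function in \cite{K97,CS98} and for the Dirichlet heat kernel in \cite{CKS10}; see also \cite{BGR10}. The closest result for a singular L\'evy measure is due to Chen, Hu and Zhao \cite{CHZ}, who treat the rectilinear process with $A=I$. They bound $p_D$ from above by $\phi_t(x)\phi_t(y)$ times the free heat kernel. They prove the matching lower bound under a geometric condition, and show that it fails in some smooth convex domains. Theorem \ref{main} applies to every bounded connected $C^{1,1}$ open set, to every spectral measure, and to directions that vary with $x$.

Equation \eqref{sde} with rectilinear noise was studied by Bass and Chen \cite{BC06,BC10}, who proved weak uniqueness and H\"older regularity of harmonic functions and disproved the Harnack inequality. Interior regularity for such operators is developed in \cite{FR24}, and boundary regularity for translation invariant ones in \cite{RS16,GR26}. Sharp heat kernel bounds in $\Rd$ for jumps along the fixed coordinate axes were proved in \cite{KR18,KKK22}. For variable directions the density can be unbounded \cite{KRS}, and Proposition \ref{example} is a quantitative version of that phenomenon. To our knowledge, no sharp estimate of $p_D$, of $G_D$, or of $u_g$ for general $g$ has been published for variable directions.

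Separating the jumps longer than $t^{1/\alpha}$, and describing a density by chains of such jumps, is a familiar idea; see \cite{P97,W07,BS07,Kn}. Two further ingredients are needed here. The first is that a chain in $D$ with $N+1$ jumps is dominated by one with $N$ jumps. The second is the boundary decay in the variable $y$. For Lipschitz $A$ and $\alpha\ge1$ we have no pointwise bound on the potential term of the adjoint operator, so we normalize that operator by a H\"older continuous weight, in the spirit of the normalized adjoint solutions of Bauman \cite{Ba84}.

Section 2 fixes notation and proves two lemmas. In Section 3 we derive all the results above from Propositions \ref{chains} and \ref{short}, whose proofs occupy Sections 4 and 5. The weight is constructed in the Appendix.

\section{Preliminaries}

Constants $c,C$ may change from line to line. They depend only on $\alpha,d,\sigma,\eta_1,\eta_2,\eta_3,D$ and on auxiliary parameters fixed at the given point, such as $\rho$, $l$ or $\lambda$. They never depend on $t$ or on the scaling parameter $R$ introduced in Section 3. We write $f\lesssim g$ for $f\le Cg$, and put
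$$
T_zx=x+A(x)z .
$$
Since the support of $\sigma$ spans $\Rd$, for all $x$ and all unit vectors $n$ we have
\begin{equation}\label{nd}
\sigma\{\theta:|n\cdot A(x)\theta|\ge c\}\ge c,\qquad \sigma^{\otimes d}\{|\det(\theta_1,\dots,\theta_d)|\ge c\}\ge c .
\end{equation}

There is $r_0>0$ such that each point of $\partial D$ is touched from inside and from outside by balls of radius $r_0$. We use three standard facts.
\begin{itemize}
\item[(G1)] On $\{|\delta|\le r_0/2\}$ the function $\delta$ is $C^{1,1}$, with $|\nabla\delta|=1$ and $|D^2\delta|\le2/r_0$.
\item[(G2)] Any $x,y\in D$ are joined by a curve of length at most $C|x-y|$ on which $\delta\ge c(\delta(x)\wedge\delta(y))$.
\item[(G3)] For $x\in\overline D$ and $s\le r_0$, the set $D\cap B(x,s)$ contains a ball of radius $s/2$.
\end{itemize}

Let $P^w_u$ and $L_w$ be the semigroup and the generator of the frozen process $x+A(w)Z_u$. Let $q^w_u$ be the density of $A(w)Z_u$, and $\omega_h$ the centered Gaussian density with covariance $h^2I$. The density of $Z_1$ is continuous and positive at $0$. It is the convolution of a Schwartz function with a compound Poisson law having a finite moment of order $\alpha/2$. By scaling, for $u>0$, $h\ge0$ and $k\le3$,
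\begin{equation}\label{frozen}
\int|D^k(q^w_u*\omega_h)(x)|\Big(1+\frac{|x|}{\ell}\Big)^{\alpha/2}dx\lesssim\ell^{-k},\qquad \ell=u^{1/\alpha}+h .
\end{equation}
Dynkin's formula applied to a bump function gives
\begin{equation}\label{exitX}
\Pp^x\Big(\sup_{s\le t}|X_s-x|\ge h\Big)\lesssim th^{-\alpha}.
\end{equation}
We also apply Dynkin's formula to continuous functions which are $C^2$ only in an open set $U$. As in \cite[Section 3]{KR26}, this is justified by exhausting $U$ and using quasi left continuity.

Define a finite measure $\mu$ by
$$
\mu(U)=\int_{\Sp}\int_\R1_U(s\theta)\,\frac{ds}{(1+|s|)^{1+\alpha}}\,\sigma(d\theta),
$$
and let $\mu_\varrho$ be its restriction to $\{1+|z|\le\varrho\}$. The measures $\mu$ and $\nu$ are comparable on $\{|z|>1\}$. The following lemma is a version for measures of the elimination step in Carath\'eodory's theorem.

\begin{lemma}\label{shear}
For each $k\ge d$ we have $\mu_\varrho^{*k}\le C_k\,\mu_{2^k\varrho}^{*d}$, uniformly in $\varrho$.
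\end{lemma}

\begin{proof}
By induction it suffices to show $\mu_\varrho^{*(d+1)}\lesssim\mu_{2\varrho}^{*d}$. Fix $\theta_0,\dots,\theta_d\in\Sp$ and a nontrivial relation $\sum c_i\theta_i=0$. Split the set of lengths $(s_0,\dots,s_d)$ according to the index $j$ which minimizes $(1+|s_j|)/|c_j|$. On the $j$th part put $s_i'=s_i-s_jc_i/c_j$ for $i\ne j$. Then
$$
\sum_{i\ne j}s_i'\theta_i=\sum_is_i\theta_i,\qquad 1+|s_i'|\le2(1+|s_i|).
$$
In particular $(1+|s_i|)^{-1-\alpha}\le2^{1+\alpha}(1+|s_i'|)^{-1-\alpha}$. For fixed $s_j$ the substitution is a translation. Integrate over $s_j$, sum over $j$, and integrate over the directions.
\end{proof}

\begin{lemma}\label{IW}
We have $\sup_x\Ee^x\tau_D<\infty$ and $u_g(x)=\Ee^x\int_0^{\tau_D}\calN g(X_s)\,ds$.
\end{lemma}

\begin{proof}
Each jump of $Z$ longer than $\eta_2\diam D$ takes $X$ out of $D$, which gives the first claim. Next, $\nu\{z:T_zw\notin D\}\gtrsim\delta(w)^{-\alpha}$ for $w\in D$. If $\delta(w)$ is small, this follows from (G1) and \eqref{nd} with $n=\nabla\delta(w)$, by considering $C\delta(w)\le|z|\le2C\delta(w)$. Otherwise it follows from the long jumps just mentioned.

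By \eqref{exitX} and the L\'evy system formula, $X$ started at $x$ leaves $B(x,\delta(x)/2)$ directly to $D^c$ with probability at least $c$. Iterating, as in \cite[Lemma 6]{B97}, we see that almost surely $D$ is left after finitely many such exits. So $X_{\tau_D-}\in D$ almost surely, and the L\'evy system formula gives the second claim.
\end{proof}

\section{Proofs of the main results}

We call $\rho\in(0,\infty)$ \emph{admissible} in each of the following two cases:
\begin{itemize}
\item[(a)] $\rho\le\rho_0$, where $\rho_0$ is a small constant with $\rho_0\eta_3\le1/4$, fixed in Lemma \ref{push};
\item[(b)] $D$ is convex, $B(x_0,r_1)\subset D\subset B(x_0,r_2)$ and $\rho\eta_3<r_1/r_2$.
\end{itemize}
In both cases, for $|z|\le\rho$ the map $T_z$ is a $2$-Lipschitz bijection of $\Rd$, and its inverse $S_z$ is Lipschitz uniformly in $z$. In particular $\int_DK_t^\rho(x,y)\,dy$ and $\int_DK_t^\rho(x,y)\,dx$ are bounded, and $K_t^\rho\lesssim t^{-d/\alpha}$.

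Let $p^\rho$ be the transition density of $X$ killed at $\tau_D$ or at the first jump of $Z$ longer than $\rho$. The main step is the following result.

\begin{proposition}\label{core}
Let $\rho$ be admissible. There exist $N,\gamma_0,t_0$ such that for $t\le t_0$, every $x\in D$ and almost every $y\in D$,
$$
p^\rho(t,x,y)\approx\Psi_t(x,y).
$$
Moreover, $(K_t^\rho)^N(x,y)\gtrsim t^{-d/\alpha}(1+t^{-1/\alpha}|x-y|)^{-\gamma_0}$ for all $x,y\in D$.
\end{proposition}

To prove it we rescale. With $r=t^{1/\alpha}$, the process $X_{ts}/r$ solves \eqref{sde} with the matrix $A(r\,\cdot)$. We keep the letters $A,D,\delta,T_z$ for the rescaled objects and put $R=r_0/r$, $\bar\rho=\rho/r$. The time is now $1$. The radius in (G1) and (G3) is $R$, we have $\diam D\approx\bar\rho\approx R$, and the Lipschitz constant of $A$ is at most $C/R$. Choosing $t_0$ small makes $R$ as large as we wish. Put $\phi=1\wedge\delta^{\alpha/2}$.

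For $x,y\in D$ and $l\ge1$ define
\begin{align*}
H_l(x,y)&=\mu\{z:\ |z|\le\bar\rho,\ |T_zx-y|<l\},\qquad H=H_1,\\
\Pi_l(x,y)&=\int_{|z|\le\bar\rho}\big|\{w\in B(x,l):\ \delta(w)\ge1,\ \delta(T_zw)\ge1,\ |T_zw-y|<l\}\big|\,\mu(dz).
\end{align*}
Thus $H$ is the rescaled kernel $K_t^\rho$, while $\Pi_l$ counts only jumps between points well inside $D$.

\begin{proposition}\label{chains}
There exist $N,\gamma_0,l'$ such that for large $R$
\begin{align}
H^N(x,y)&\gtrsim(1+|x-y|)^{-\gamma_0},\label{K1}\\
H^{N+1}+H_3H^{N-1}+H^{N-1}H_3&\lesssim H^N,\label{K2}\\
H_4&\lesssim\Pi_{l'}.\label{K3}
\end{align}
\end{proposition}

Let $Q_t$ be the semigroup of the rescaled process killed at $\tau_D$ or at the first jump of $Z$ longer than $1$.

\begin{proposition}\label{short}
Let $\lambda,l\ge1$ and $t_1\in(0,1)$, and let $R$ be large. For every $x\in D$ the measure $Q_t(x,\cdot)$ is absolutely continuous. Put $I_t(x)=\int_D(Q_t(x,y)+Q_t(y,x))e^{\lambda|x-y|}\,dy$. Then for $0<t\le1$, almost everywhere,
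\begin{gather}
I_t(x)\lesssim1\wedge\frac{\phi(x)}t,\qquad\int_0^1I_s(x)\,ds\lesssim\phi(x),\label{Q1}\\
Q_t(x,y)\lesssim t^{-2d/\alpha},\label{Q2}\\
Q_t(x,y)\gtrsim\phi(x)\phi(y)\qquad\text{if }|x-y|\le l\text{ and }t\ge t_1.\label{Q3}
\end{gather}
\end{proposition}

These two propositions are proved in Sections 4 and 5.

\begin{proof}[Proof of Proposition \ref{core}]
The last assertion is \eqref{K1}. Let $P_t$ be the rescaled semigroup of $p^\rho$, and put $\Phi=H^N$ and $\calB f(x)=\int_{1<|z|\le\bar\rho}(f1_D)(T_zx)\,\nu(dz)$. Conditioning on the jumps longer than $1$ gives
\begin{equation}\label{dyson}
P_t=\sum_{n=0}^\infty\int_{s_0+\dots+s_n=t}Q_{s_0}\calB Q_{s_1}\cdots\calB Q_{s_n}\,ds_1\cdots ds_n .
\end{equation}
Hence $P_t(x,\cdot)$ is absolutely continuous for every $x$. We first prove $P_1(x,y)\approx\phi(x)\Phi(x,y)\phi(y)$ for almost every $(x,y)$.

\emph{Upper bound.} If $|x-x'|\le1$, then $H(x',\cdot)\le H_3(x,\cdot)$ and $H(\cdot,x')\le H_3(\cdot,x)$. By \eqref{K2} and (G2) there is $\lambda\ge1$ such that
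\begin{equation}\label{loglip}
\Phi(x',y')\lesssim e^{\lambda(|x-x'|+|y-y'|)}\,\Phi(x,y).
\end{equation}
With this $\lambda$ we get
\begin{equation}\label{QPhi}
(Q_t\Phi)(x,y)\lesssim I_t(x)\Phi(x,y),\qquad(\Phi Q_t)(x,y)\lesssim\Phi(x,y)I_t(y).
\end{equation}
By \eqref{loglip} and (G3), if $T_zx\in D$ then $\Phi(T_zx,y)\lesssim\int_{D\cap B(T_zx,1)}\Phi(w,y)\,dw$. Therefore $\calB\Phi\lesssim H\Phi\lesssim\Phi$. A change of variables gives
$$
(\Phi\calB)(x,y)\lesssim\int_{|z|\le\bar\rho}1_D(S_zy)\,\Phi(x,S_zy)\,\mu(dz).
$$
Averaging in the same way over $D\cap B(S_zy,1/2)$, we get $\Phi\calB\lesssim\Phi H\lesssim\Phi$.

In the product $Q_t=Q_{t/2}Q_{t/2}$ the middle point is at distance at least $|x-y|/2$ from $x$ or from $y$. So \eqref{Q1}, \eqref{Q2} and \eqref{K1} yield
$$
Q_t(x,y)\lesssim t^{-2d/\alpha}e^{-|x-y|/2}\lesssim t^{-2d/\alpha}\Phi(x,y).
$$
In the $n$th term of \eqref{dyson} apply this bound to a factor with $s_i\ge t/(n+1)$. Each of the other factors then costs a constant, so for $t\le 1$ this term is at most $C^{n+1}((n+1)/t)^{2d/\alpha}\Phi/n!$. Hence $P_{1/3}\lesssim\Phi$. The same series shows $P_t\Phi+\Phi P_t\lesssim\Phi$ for $t\le1$.

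Now \eqref{QPhi} and \eqref{Q1} give
$$
P_{1/3}\Phi=Q_{1/3}\Phi+\int_0^{1/3}Q_s\calB P_{1/3-s}\Phi\,ds\lesssim\phi(x)\Phi .
$$
Decomposing at the last jump instead of the first, we get $\Phi P_{1/3}\lesssim\Phi\,\phi(y)$. Thus
$$
P_1\lesssim P_{1/3}\Phi P_{1/3}\lesssim\phi(x)\Phi(x,y)\phi(y).
$$

\emph{Lower bound.} Let $s=1/N$. By \eqref{dyson},
$$
P_s\ge Q_s+\int_{s/3}^{2s/3}Q_u\calB Q_{s-u}\,du .
$$
Use \eqref{Q3} with $t_1=s/3$ and $l=2l'+\eta_1$. The integral dominates $c\phi(x)\phi(y)$ times the part of $\Pi_{l'}$ coming from $|z|>1$. The part coming from $|z|\le1$ is bounded and vanishes for $|x-y|>l$, so it is taken care of by $Q_s$. By \eqref{K3},
$$
P_s(x,y)\gtrsim\phi(x)H_4(x,y)\phi(y).
$$
Multiply $N$ such inequalities. A factor $\phi^2$ appears at each intermediate point. However, $H(v,w)\le H_4(v',w')$ whenever $|v-v'|<1$ and $|w-w'|<1$, and $\int_{D\cap B(w,1)}\phi^2\gtrsim1$. Averaging each intermediate point of $H^N$ over a unit ball, we obtain $P_1\gtrsim\phi(x)H^N(x,y)\phi(y)$.

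\emph{Every starting point.} Let $0\le f\in C_c(D)$ and $F(x)=\phi(x)\int_D\Phi(x,y)\phi(y)f(y)\,dy$. The function $F$ is bounded and continuous, and $P_1f\approx F$ almost everywhere. By absolute continuity, $P_{1+s}f(x)\approx P_sF(x)$ for every $x$. It remains to let $s\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\rho=\rho_0$. Conditioning on the jumps longer than $\rho$ expresses $p_D$ as the series \eqref{dyson} with $p^\rho$ and $\calJ$ in place of $Q$ and $\calB$. Proposition \ref{core} then gives the inequalities in (i). The series converge because $\int_D\Psi_t^{(n)}(x,y)\,dy\le C^{n+1}t^n/n!$.

Let $\vartheta<1$. Only $|z|\le\eta_2\diam D$ contribute to $\calJ$, and for such $z$ the map $T_z$ has a Lipschitz inverse with constant $(1-\vartheta)^{-1}$. Hence $\calJ$ is bounded on $L^1(D)$ as well as on bounded functions. We have
$$
\Psi_s(x,y)\lesssim s^{-d/\alpha}\phi_s(x)\phi_s(y),\qquad\int_D\Psi_s(x,y)\,dy\lesssim\phi_s(x),\qquad\int_D\Psi_s(x,y)\,dx\lesssim\phi_s(y).
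$$
In $\Psi^{(n)}_t$ use the first bound for the longest time interval, the second for the intervals before it, and the third for those after it. Since $\phi_s\le(t/s)^{1/2}\phi_t$ for $s\le t$, we get for $n\ge1$
\begin{align*}
\Psi_t^{(n)}(x,y)&\le C^nt^{-d/\alpha}\phi_t(x)\phi_t(y)\int_{s_0+\dots+s_n=t}\frac{t\,ds_1\cdots ds_n}{\sqrt{s_0s_n}}\\
&=\frac{\pi C^n}{(n-1)!}\,t^{n-d/\alpha}\phi_t(x)\phi_t(y).
\end{align*}
On the other hand, $\Psi_t(x,y)\gtrsim t^{(\gamma_0-d)/\alpha}\phi_t(x)\phi_t(y)$. So if $M\ge\gamma_0/\alpha$, the terms with $n>M$ in (i) add up to at most $C\Psi_t$. This proves the estimate of $p_D$ in (ii).

We have also shown that $p_D(t_0/2,x,y)\lesssim\phi_1(x)\phi_1(y)$. By the semigroup property and Lemma \ref{IW},
\begin{equation}\label{large}
\int_{t_0}^\infty p_D(t,x,y)\,dt\lesssim\phi_1(x)\phi_1(y)\int_D\Ee^w\tau_D\,dw\lesssim\Gamma(x,y).
\end{equation}
Together with $\int_0^{t_0}\Psi_t^{(n)}dt\le\Gamma(\calJ\Gamma)^n$, this gives $G_D\lesssim\Gamma_*$. Conversely, $G_D=\sum_nG^\rho(\calJ G^\rho)^n$, where $G^\rho=\int_0^\infty p^\rho\,dt\gtrsim\Gamma$. This completes (ii), and (iii) follows from Lemma \ref{IW}.
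\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Choose $\rho>\eta_2\diam D$ with $\rho\eta_3<r_1/r_2$. It is admissible, $p^\rho=p_D$, and $K_t^\rho=K_t^\infty$ on $D\times D$ for small $t$. Apply Proposition \ref{core}, \eqref{large} and Lemma \ref{IW}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{plane}]
A line meets a ball of radius $r$ in a segment of length at most $2r$. Hence $K_t^\infty(x,y)\lesssim r^{-2}(1+|x-y|/r)^{-1-\alpha}$. The same bound holds for $(K_t^\infty)^N$, because one of the $N$ steps has length at least $|x-y|/N$ and the integrals of $K_t^\infty$ in either variable are bounded. Put $T=|x-y|^\alpha$. Then
$$
\Gamma(x,y)\lesssim\phi_T(x)\phi_T(y)\Big(\frac1{|x-y|}\int_0^Tt^{-1/\alpha}\,dt+\int_T^\infty t^{-2/\alpha}\,dt\Big)\approx\phi_T(x)\phi_T(y)|x-y|^{\alpha-2}.
$$
For the lower bound integrate the last estimate of Proposition \ref{core} over $cT\le t\le2cT$ with a small $c$.
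\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Let $1<s<2$, $0<\eps<1-s/2$ and $x_\pm=\pm se_1/2$. Let $\pi$ be the nearest point projection onto $\overline{B(0,\eps)}$, and put
$$
A(x)z=z-s^{-1}z_1\,\pi(x-x_-).
$$
We can take $\eta_3=1/s$ and $\eta_2=(1-\eps/s)^{-1}$, so $\vartheta=2/(s-\eps)$. Also $\|A-I\|_{C^\beta}\le3\eps^{1-\beta}$. Both requirements are met if $s$ is close to $2$.

For $w\in B(x_-,\eps)$ we have $|T_{ue_1}w-x_+|\le2|u-s|$. So from such $w$ the process jumps into $B(x_+,h/2)$ at rate at least $ch$. Let $x\in B(x_-,\eps/2)$, and let $t$ be so small that $X$ stays in $B(x_-,\eps)$ up to time $t$ with probability at least $1/2$. Consider the paths which leave this ball by such a jump during $[t-ch^\alpha,t]$ and then stay in $B(x_+,h)$. By the L\'evy system formula and \eqref{exitX}, for small $h$,
$$
\Pp^x(X_t\in B(x_+,h),\ \tau_D>t)\ge ch^{1+\alpha}.
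$$
As $1+\alpha<d$, the density cannot be bounded.
\end{proof}

\section{Chains of jumps}

In this section we prove Proposition \ref{chains}. We work in the rescaled setting. Only finitely many values of the parameter $l$ occur, and $R$ is assumed large in terms of all of them. We begin with a crude lower bound.

\begin{lemma}\label{connect}
There exist $n_0$ and $\gamma_0$ such that $H^n(x,y)\ge c_n(1+|x-y|)^{-\gamma_0}$ for all $n\ge n_0$ and $x,y\in D$.
\end{lemma}

\begin{proof}
We first show that, for a large constant $C_1$,
\begin{equation}\label{hop}
H^d(w,w')\gtrsim\varrho^{-d(1+\alpha)}\quad\text{if }1\le\varrho\le R/C_1,\ \ \delta(w)\ge C_1\varrho,\ \ |w-w'|\le\varrho .
\end{equation}
Fix directions with $|\det(\theta_1,\dots,\theta_d)|\ge c$. For $s\in\Rd$ put $x_0=w$ and $x_j=T_{s_j\theta_j}x_{j-1}$. Then
$$
x_d=w+A(w)\sum_js_j\theta_j+O(|s|^2/R).
$$
By Brouwer's theorem there is $s$ with $|s|\le C\varrho$ and $x_d=w'$. Since $x_d$ is Lipschitz in $s$, we have $|x_d-w'|<1/4$ on a ball of radius $c$ around this solution. For $s$ in that ball we have $\delta(x_j)\ge1$, and any points $w_j\in B(x_j,1/4)$, $1\le j<d$, form a chain counted by $H^d(w,w')$. Integrating over $s$ and the directions and using \eqref{nd}, we get \eqref{hop}.

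Now put $\Lambda=\Lambda_0+c_1|x-y|$, with $c_1$ small and $\Lambda_0$ large, so that $\Lambda/R$ is small. By (G1) and \eqref{nd}, the set of $z$ with $\Lambda\le|z|\le2\Lambda$ and $\delta(T_zx)\ge c\Lambda$ has $\mu$-measure at least $c\Lambda^{-\alpha}$. The same holds with $S_zy=y-A(y)z+O(\Lambda^2/R)$ in place of $T_zx$. Hence the set $V=\{w:\delta(w)\ge c\Lambda/2,\ |w-x|\le C\Lambda\}$ satisfies
$$
\int_VH(x,w)\,dw\gtrsim\Lambda^{-\alpha},\qquad\int_VH(w,y)\,dw\gtrsim\Lambda^{-\alpha}.
$$
By (G2), two points of $V$ are joined by a curve of length at most $C\Lambda$ on which $\delta\ge c\Lambda$. Divide it into a fixed number $k$ of short pieces and let the division points vary over unit balls. Then \eqref{hop}, with $\varrho$ a small multiple of $\Lambda$, gives $H^{dk}\gtrsim\Lambda^{-dk(1+\alpha)}$ on $V\times V$. This proves the lemma for $n_0=dk+2$.

Larger $n$ follow by induction from (G3), since $H(x,w)\ge c$ for $|x-w|<1/2$.
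\end{proof}

The next lemma moves a jump away from the boundary. It is important that the exponent $n_1$ does not depend on $l$.

\begin{lemma}\label{push}
For each $l\ge1$ there is $l'$ such that $H_l\lesssim\Pi_{l'}\lesssim H^{n_1}$, where $n_1=2n_0+1$.
\end{lemma}

\begin{proof}
Fix $x,y\in D$. We shall find $x^*$ with $|x^*-x|\le C$ and $\delta(x^*)\ge4$, and $\eps\in[0,1/2]$, such that every $z$ counted by $H_l(x,y)$ satisfies
\begin{equation}\label{star}
\delta(T_{(1-\eps)z}x^*)\ge4,\qquad|T_{(1-\eps)z}x^*-y|\le C .
\end{equation}

In case (a) take $\eps=0$. Choose $\rho_0$ so small that $\eta_1\bar\rho\le R/32$. If $\delta(x)\ge R/8$, take $x^*=x$. Otherwise let $n=\nabla\delta(x)$, $b=2l+8$ and $x^*=x+bn$. By (G1), $n\cdot\nabla\delta\ge3/4$ on $B(x,R/8)$. Moreover $|T_zx^*-T_zx-bn|\le b/4$, because $\rho\eta_3\le1/4$. Hence $\delta(x^*)\ge3b/4$ and $\delta(T_zx^*)\ge-l+3b/4-b/4=4$.

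In case (b) we may assume $B(0,R_1)\subset D\subset B(0,R_2)$, where $R_i=r_i/r$. Put
$$
\eps=\frac{l+4}{R_1-\rho\eta_3R_2},\qquad x^*=(1-\eps)x .
$$
By convexity $\delta(x^*)\ge\eps R_1$ and $\delta((1-\eps)y)\ge\eps R_1$. Since
$$
T_{(1-\eps)z}x^*=(1-\eps)\big(T_zx+(A(x^*)-A(x))z\big),
$$
this point is within distance $l+\eps\rho\eta_3R_2=\eps R_1-4$ of $(1-\eps)y$. This gives \eqref{star}.

Dilation by $1-\eps$ changes $\mu$ by a bounded factor. Letting $w$ range over $B(x^*,1)$, we get $H_l\lesssim\Pi_{l'}$ for a suitable $l'$. Finally, put $E_l(x,y)=1_{\{|x-y|<l\}}$. By definition $\Pi_{l'}\lesssim E_{l'}HE_{l'+1}$, and $E_{l'+1}\lesssim H^{n_0}$ by Lemma \ref{connect}.
\end{proof}

Write $H=H'+H''$, where $H'$ is the contribution of the jumps with $1+|z|\le\sqrt R$. On that scale the boundary is flat and $A$ is constant, up to errors of order $1$. This allows us to shorten long runs of $H'$.

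\begin{lemma}\label{block}
For $k=dn_1+1$ we have $(H')^k\lesssim H^{k-1}$.
\end{lemma}

\begin{proof}
Let $x=w_0,w_1,\dots,w_k=y$ be a chain counted by $(H')^k(x,y)$, with jumps $z_1,\dots,z_k$. Then $|w_j-x|\lesssim\sqrt R$, so $|(A(w_{j-1})-A(x))z_j|\lesssim1$. It follows that $|x+A(x)\sum_jz_j-y|\le l_1$ for a constant $l_1$. For given jumps the volume of possible $(w_1,\dots,w_{k-1})$ is bounded. By Lemma \ref{shear},
$$
(H')^k(x,y)\lesssim\mu^{\otimes d}(\Omega),\qquad
\Omega=\Big\{|z_j|\le2^k\sqrt R,\ \ \Big|x+A(x)\sum_{j=1}^dz_j-y\Big|\le l_1\Big\}.
$$
By (G1) there is a nondecreasing function $f$ of $\delta$ which equals $\delta$ on $\{|\delta|\le R/4\}$ and whose gradient is Lipschitz on $\Rd$ with constant $C/R$. Let $\Omega'$ be the part of $\Omega$ on which $\nabla f(x)\cdot A(x)z_j$ is nonincreasing in $j$. By symmetry, $\mu^{\otimes d}(\Omega)\le d!\,\mu^{\otimes d}(\Omega')$.

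For $z\in\Omega'$ put $x_j=x+A(x)(z_1+\dots+z_j)$. The sequence $\nabla f(x)\cdot(x_j-x)$, $0\le j\le d$, is concave, so it attains its minimum at $j=0$ or $j=d$. Taylor's formula, whose error here is bounded, gives
$$
f(x_j)\ge f(x)\wedge f(x_d)-C\ge-l_1-C .
$$
Thus each $x_j$ lies within a bounded distance $l_2$ of $D$, and $|D\cap B(x_j,l_2+1)|\gtrsim1$. Choose any $v_j\in D\cap B(x_j,l_2+1)$ for $1\le j<d$, and put $v_0=x$, $v_d=y$. Then $|T_{z_j}v_{j-1}-v_j|<l_3$ for a constant $l_3$. Consequently $\mu^{\otimes d}(\Omega')\lesssim(H_{l_3})^d(x,y)$, which is at most $CH^{dn_1}(x,y)$ by Lemma \ref{push}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chains}]
Take an integer $M_1\ge2\gamma_0/\alpha$ and put $N=M_1k$, with $k$ from Lemma \ref{block}. Then \eqref{K1} follows from Lemma \ref{connect}, and \eqref{K3} from Lemma \ref{push}.

Expand $H^{N+1}=(H'+H'')^{N+1}$ into $2^{N+1}$ words. Both $\sup H''$ and $\sup_x\int_DH''(x,y)\,dy$ are at most $CR^{-\alpha/2}$, and the corresponding quantities for $H'$ are bounded. So a word with at least $M_1$ letters $H''$ is at most $CR^{-\gamma_0}$, which is at most $CH^N$ by \eqref{K1}. Every other word contains $k$ consecutive letters $H'$, and is at most $CH^N$ by Lemma \ref{block}.

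Thus $H^{N+1}\lesssim H^N$, and by induction $H^{N-1+n_1}\lesssim H^N$. Since $H_3\lesssim H^{n_1}$, this proves \eqref{K2}.
\end{proof}

\section{The process with short jumps}

In this section we prove Proposition \ref{short}. Let $Y$ solve the rescaled equation \eqref{sde} with the jumps of $Z$ longer than $1$ removed, and let $L$ be its generator. Up to the factor $e^{-t\nu(|z|>1)}$, which we ignore, $Q_t$ is the semigroup of $Y$ killed on leaving $D$. Fix $\gamma$ with
$$
(\alpha-1)_+<\gamma<\tfrac\alpha2(\alpha\wedge1).
$$

It suffices to prove \eqref{Q1}--\eqref{Q3} for smooth $A$, with constants independent of the higher derivatives. Indeed, the solutions $Y^n$ corresponding to $A*\omega_{1/n}$ converge to $Y$ uniformly on $[0,1]$ in probability. On $\{\tau_D>t\}$ the path of $Y$ on $[0,t]$ stays almost surely at positive distance from $D^c$, by quasi left continuity. So the upper bounds, tested against continuous functions, pass to the limit by Fatou's lemma. For \eqref{Q3} apply the bound to $Y^n$ in the set $\{\delta>\eps\}$, which satisfies (G1)--(G3) uniformly for small $\eps$ (with radius $R/2$), and let $n\to\infty$ and then $\eps\to0$.

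So let $A$ be smooth with bounded derivatives. Put $J_z=\det DS_z$. The formal adjoint of $L$ is
$$
L^*f(y)=\mathrm{p.v.}\int_{|z|\le1}\big(f(S_zy)J_z(y)-f(y)\big)\,\nu(dz).
$$
Lemma \ref{weight} in the Appendix provides a smooth function $m$ such that
\begin{equation}\label{m}
\tfrac12\le m\le2,\qquad|m(x)-m(y)|\lesssim|x-y|^\gamma,\qquad|L^*m|\lesssim1 .
\end{equation}
The adjoint of $L$ in $L^2(m\,dx)$ is $\hat L+V$, where $V=L^*m/m$ and
$$
\hat Lf(y)=\mathrm{p.v.}\int_{|z|\le1}\big(f(S_zy)-f(y)\big)\,\frac{J_z(y)\,m(S_zy)}{m(y)}\,\nu(dz).
$$
To construct a process $\hat Y$ with generator $\hat L$, solve the equation with jumps $y\mapsto S_zy$, which has smooth coefficients, and change the jump intensity by Girsanov's theorem. This process is strong Markov and quasi left continuous.

The semigroup of $Y$ is adjoint in $L^2(m\,dx)$ to the Feynman--Kac semigroup of $\hat Y$ with potential $V$. This is immediate when the jumps with $|z|\le\eps$ are deleted, since the generators are then bounded, and it persists as $\eps\to0$ because $A$ and $m$ are smooth. The duality also survives killing outside $D$: require the path to lie in a compact set $F\subset D$ at the times $kt/2^n$, use the Markov property, and let $n\to\infty$ and $F\uparrow D$. Denote by $\hat Q_t$ the semigroup of $\hat Y$ killed on leaving $D$. By \eqref{m},
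\begin{equation}\label{dual}
Q_t(x,dy)\,dx\approx\hat Q_t(y,dx)\,dy,\qquad t\le1 .
\end{equation}

From now on $W$ denotes either $Y$ or $\hat Y$, and $\calM$ its generator. After replacing $z$ by $-z$ in $\hat L$, in both cases we have
$$
\calM f(x)=\mathrm{p.v.}\int_{|z|\le1}\big(f(x+A(x)z+e(x,z))-f(x)\big)\,j(x,z)\,\nu(dz),
$$
where
\begin{equation}\label{class}
|e(x,z)|\lesssim|z|^2,\qquad|j(x,z)-1|\lesssim|z|^\gamma,\qquad j\approx1 .
\end{equation}
The three lemmas below use only \eqref{class} and the Lipschitz bound for $A$. In particular they hold for $Y$ without smoothing.

Suppose that $\|D^kf\|_\infty\le\ell^{-k}$ for $k=0,1,2$, where $\ell\le2$. Then $|L_wf|\lesssim\ell^{-\alpha}$ and
\begin{equation}\label{pert}
|\calM f(x)-L_wf(x)|\lesssim(1\wedge|x-w|)^{\alpha/2}\ell^{-\alpha}+\ell^{\gamma-\alpha}.
\end{equation}
To see this, compare $\calM f(x)$ first with $L_xf(x)$. The terms $e$ and $j-1$ change the integrand by at most $C(1\wedge|z|^2/\ell)+C|z|^\gamma(1\wedge|z|/\ell)$. This has integral at most $C\ell^{\gamma-\alpha}$, because $\alpha-1<\gamma<\alpha/2$. The jumps with $|z|>1$ contribute $O(1)$. Next, with $a=\|A(x)-A(w)\|$, the second differences in $L_xf(x)$ and $L_wf(x)$ differ by at most $C\min(a|z|^2/\ell^2,\,a|z|/\ell,\,1)$. This has integral at most $Ca^{\alpha/2}\ell^{-\alpha}$.

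Dynkin's formula for a bump function and for $\exp(\lambda\sqrt{1+|\cdot-x|^2})$ now gives, for $t,\ell\le1$,
\begin{equation}\label{exitW}
\Pp^x\Big(\sup_{s\le t}|W_s-x|\ge\ell\Big)\lesssim t\ell^{-\alpha},\qquad\Ee^xe^{\lambda|W_t-x|}\lesssim1 .
\end{equation}

The proof of the first lemma follows the method of Debussche and Fournier \cite{DF13}.

\begin{lemma}\label{smooth}
For $t\le1$ and every $x$, the law of $W_t$ under $\Pp^x$ has a density $\pi$, and
$$
\|\pi-q_t^x(\cdot-x)\|_1\lesssim t^{2\gamma/(3\alpha)},\qquad\|\pi\|_{k/(k-1)}\lesssim t^{-2d/(\alpha k)},
$$
where $k$ is a fixed large integer.
\end{lemma}

\begin{proof}
Let $|\varphi|\le1$, $h\le1$, $\eps\le1$ and $f=\varphi*\omega_h$. Apply It\^o's formula to $P^w_{\eps-s}f(W_s)$. By \eqref{frozen} we may use \eqref{pert} with $\ell=(\eps-s)^{1/\alpha}+h$, and by \eqref{exitW} we have $\Ee^w(1\wedge|W_s-w|)^{\alpha/2}\lesssim s^{1/2}$. Therefore
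\begin{equation}\label{duh}
\begin{split}
|\Ee^wf(W_\eps)-P^w_\eps f(w)|&\lesssim\int_0^\eps\Big(\frac{s^{1/2}}{\eps-s+h^\alpha}+(\eps-s)^{\gamma/\alpha-1}\Big)ds\\
&\lesssim\eps^{\gamma/\alpha}\log(2+\eps h^{-\alpha}).
\end{split}
\end{equation}
Let $h\le h_0:=t^{2/\alpha}$, $\eps=h^{\alpha/2}\le t$ and $f_h=\varphi*(\omega_{h/2}-\omega_h)$. Since $\omega_{h/2}-\omega_h$ has mean zero, $\|P^w_\eps f_h\|_\infty\lesssim h\eps^{-1/\alpha}=h^{1/2}$. By \eqref{duh} and the Markov property at time $t-\eps$,
$$
|\Ee^xf_h(W_t)|\lesssim h^{1/2}+h^{\gamma/2}\log(2/h)\lesssim h^{\gamma/3}.
$$
Thus, if $\pi$ denotes the law of $W_t$, the functions $\pi_h=\pi*(\omega_{h/2}-\omega_h)$ satisfy $\|\pi_h\|_1\lesssim h^{\gamma/3}$. Trivially $\|\pi_h\|_\infty\lesssim h^{-d}$. For large $k$ the series
$$
\pi=\pi*\omega_{h_0}+\sum_{i\ge0}\pi_{2^{-i}h_0}
$$
therefore converges in $L^1$ and in $L^{k/(k-1)}$, and $\|\pi\|_{k/(k-1)}\lesssim h_0^{-d/k}$.

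Finally, $\|\pi-\pi*\omega_{h_0}\|_1\lesssim t^{2\gamma/(3\alpha)}$ and $\|q_t^x-q_t^x*\omega_{h_0}\|_1\lesssim t^{1/\alpha}$. Together with \eqref{duh} for $\eps=t$ and $h=h_0$, this gives the first estimate.
\end{proof}

The second lemma is a support theorem of the kind proved in \cite{BC10}.

\begin{lemma}\label{tube}
Let $0<\varrho\le1$ and let $\varphi:[0,1]\to\Rd$ be Lipschitz with constant $v$. Then
$$
\Pp^{\varphi(0)}\big(|W_s-\varphi(s)|<\varrho\text{ for all }s\le1\big)\ge c(\varrho,v).
$$
\end{lemma}

\begin{proof}
Let $\chi(x)=(\varrho^2-|x-x_c|^2)_+^3$ for an arbitrary center $x_c$. Take $x\in B(x_c,\varrho)$ and put $\xi=\varrho-|x-x_c|$. Considering $|w|\le\xi$ and $|w|>\xi$ separately, we get
$$
\chi(x+w)-\chi(x)-\nabla\chi(x)\cdot w\ge-C\xi|w|^2 .
$$
If $\xi$ is small, then by \eqref{nd} the left side, with $w=A(x)z+e(x,z)$, exceeds $c$ on a set of $z$ of $\nu$-measure at least $c$. By \eqref{class} the drift $\mathrm{p.v.}\int_{|z|\le1}wj\,d\nu$ is bounded. Hence $\calM\chi-v|\nabla\chi|\ge c-C\xi$ for small $\xi$. It follows that $\calM\chi-v|\nabla\chi|+C'\chi\ge0$ in the whole ball, for a large $C'$.

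So the process $e^{C's}(\varrho^2-|W_s-\varphi(s)|^2)_+^3$, stopped when it first vanishes, is a submartingale. The probability in question is therefore at least $e^{-C'}$.
\end{proof}

The third lemma uses barriers made of two powers of a distance function, as in \cite{BBC03,RS16}.

\begin{lemma}\label{barrier}
For each $T\in(0,1)$ there is $\kappa\in(0,1/2)$ with the following property. If $0<\delta(x_0)<\kappa$, then there are stopping times $\tau,\tau'$ such that $|W_s-x_0|\le C$ for $s\le\tau$, and
\begin{gather}
\Ee^{x_0}\tau+\Pp^{x_0}(W_\tau\in D)\lesssim\delta(x_0)^{\alpha/2},\label{up}\\
\Pp^{x_0}\big(\tau'\le T,\ \tau'<\tau_D,\ \delta(W_{\tau'})\ge\kappa,\ |W_{\tau'}-x_0|<1\big)\gtrsim\delta(x_0)^{\alpha/2}.\label{down}
\end{gather}
\end{lemma}

\begin{proof}
Let $B^*$ be a ball of fixed radius around $x_0$ containing all points reachable by one jump from $B(x_0,1)$. Consider the exterior and the interior ball of radius $R$ at the boundary point nearest to $x_0$. Let $\zeta$ be the signed distance to one of the two spheres, oriented so that $\zeta(x_0)=\delta(x_0)$. On $B^*$ we have $|\nabla\zeta|=1$ and $|D^2\zeta|\le1$.

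Fix $p_1$ with $\alpha/2<p_1<1\wedge(\alpha/2+\gamma)$, and let $p\in\{\alpha/2,p_1\}$. Take $x\in B(x_0,1)$ with $\xi=\zeta(x)\in(0,1/2)$, and put $v=A(x)^T\nabla\zeta(x)$. Then $\zeta(x+A(x)z+e)=\xi+v\cdot z+O(|z|^2)$. So the integrand of $\calM\zeta_+^p(x)$ differs from $(\xi+v\cdot z)_+^p-\xi^p$ by at most
$$
C\xi^{\alpha/2-1}|z|^{1+\gamma}\ \text{ for }|z|\le c\xi,\qquad C|z|^{\alpha/2+\gamma}\ \text{ for }c\xi<|z|\le1 .
$$
Integrating, and adding the bounded contribution of $|z|>1$, we obtain
$$
\calM\zeta_+^p(x)=c_p\,\xi^{p-\alpha}\int_{\Sp}|v\cdot\theta|^\alpha\sigma(d\theta)+O(\xi^{\gamma-\alpha/2}),\qquad
c_p=\mathrm{p.v.}\int_\R\frac{(1+s)_+^p-1}{|s|^{1+\alpha}}\,ds .
$$
It is classical that $c_{\alpha/2}=0$ and $c_p>0$ for $\alpha/2<p<\alpha$; see \cite{BBC03}. Note that $p_1-\alpha<\gamma-\alpha/2<0$. Thus, as $\xi\to0$, the quantity $\calM\zeta_+^{p_1}$ tends to $+\infty$ and dominates $|\calM\zeta_+^{\alpha/2}|$. Put $U=\{0<\zeta<\kappa\}\cap B(x_0,1)$.

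For \eqref{up} use the exterior ball, so that $D\subset\{\zeta>0\}$, and let $\tau=\tau_U$. Put
$$
\psi=C_1\zeta_+^{\alpha/2}-\zeta_+^{p_1}+|x-x_0|^2,
$$
with $C_1$ so large that $\psi\ge\zeta_+^{\alpha/2}+|x-x_0|^2$ on $B^*$. For small $\kappa$ we have $\calM\psi\le-1$ in $U$. Moreover $\psi\ge\kappa^{\alpha/2}$ on $(B^*\cap D)\setminus U$. Dynkin's formula gives
$$
\Ee^{x_0}\tau+\kappa^{\alpha/2}\,\Pp^{x_0}(W_\tau\in D)\le\psi(x_0)\le C_1\delta(x_0)^{\alpha/2}.
$$

For \eqref{down} use the interior ball, so that $\delta\ge\zeta$, and let $\tau'=\tau_U$. Put
$$
\psi=\zeta_+^{\alpha/2}+\zeta_+^{p_1}-C_2|x-x_0|^2,
$$
with $C_2$ so large that $\psi\le C_2$ on $B^*$ and $\psi\le0$ on $B^*\setminus B(x_0,1)$. For small $\kappa$ we have $\calM\psi\ge C_2/T$ in $U$. Hence
$$
\delta(x_0)^{\alpha/2}\le\Ee^{x_0}\psi(W_{\tau'\wedge T})-\frac{C_2}T\,\Ee^{x_0}(\tau'\wedge T)\le\Ee^{x_0}\big(\psi(W_{\tau'});\ \tau'\le T\big).
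$$
Finally, $\psi(W_{\tau'})>0$ only if $\zeta(W_{\tau'})\ge\kappa$ and $|W_{\tau'}-x_0|<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{short}]
Absolute continuity follows from Lemma \ref{smooth} for $Y$.

By \eqref{exitW} and \eqref{dual}, $I_t\lesssim1$. This gives \eqref{Q1} when $\delta(x)\ge\kappa$. Let $\delta(x)<\kappa$. On $\{\tau_D>t\}$, either $\tau>t$, or $\tau\le t$ and $W_\tau\in D$. By the strong Markov property and \eqref{exitW},
$$
\Ee^x\big(e^{\lambda|W_t-x|};\ \tau_D>t\big)\lesssim\Pp^x(\tau>t)+\Pp^x(W_\tau\in D).
$$
Now \eqref{Q1} follows from \eqref{up}, applied to both processes, and \eqref{dual}.

By Lemma \ref{smooth} and \eqref{dual}, $Q_t$ maps $L^k$ to $L^\infty$ and $L^1$ to $L^{k/(k-1)}$, with norms at most $Ct^{-2d/(\alpha k)}$. By interpolation the same bound holds from $L^a$ to $L^b$ whenever $1\le a\le k$ and $1/a-1/b=1/k$. Composing $k$ copies of $Q_{t/k}$ gives \eqref{Q2}.

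It remains to prove \eqref{Q3}. Fix $w_0$ with $\delta(w_0)\ge1$ and a small $t_2\le t_1/4$. Put $\varrho=ct_2^{1/\alpha}$ and $B_0=B(w_0,\varrho)$, with $c$ so small that $q^w_{t_2}(\cdot-w)\gtrsim t_2^{-d/\alpha}$ on $B_0$ for all $w\in B_0$. By Lemma \ref{smooth} and \eqref{exitW}, the killed law of $W_{t_2}$ started at $w\in B_0$ is within $Ct_2^{2\gamma/(3\alpha)}$ of this density in total variation. If $t_2$ is small enough, the killed density is therefore at least $ct_2^{-d/\alpha}$ on two thirds of $B_0$. This holds for both processes, so by \eqref{dual}
\begin{equation}\label{near}
Q_{2t_2}(w,w')\gtrsim\int_{B_0}Q_{t_2}(w,v)\,\hat Q_{t_2}(w',v)\,dv\gtrsim1\qquad\text{for a.e. }w,w'\in B_0 .
\end{equation}

Next, for $x\in D\cap B(w_0,l+3)$ and $t_1/4\le s\le1$ we have
\begin{equation}\label{reach}
\Pp^x(W_s\in B_0,\ \tau_D>s)\gtrsim\phi(x).
\end{equation}
Indeed, by \eqref{down} with $T=t_1/8$, the process reaches $\{\delta\ge\kappa\}\cap B(x,1)$ by time $T$, without leaving $D$, with probability at least $c\phi(x)$. If $\delta(x)\ge\kappa$ this step is not needed. From there apply Lemma \ref{tube} to a curve from (G2) leading to $w_0$, traversed in the remaining time, with a tube thin enough to lie in $D$ and to end in $B_0$.

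Write $Q_t=Q_sQ_{2t_2}Q_s$ with $s=t/2-t_2\ge t_1/4$. By \eqref{near}, \eqref{reach} and \eqref{dual}, we have $Q_t(x,y)\gtrsim\phi(x)\phi(y)$ for almost all $x,y\in D\cap B(w_0,l+3)$. By (G3), countably many $w_0$ cover all pairs with $|x-y|\le l$.
\end{proof}

\section{Appendix}

Here we construct the weight used in Section 5, whose notation we keep.

\begin{lemma}\label{weight}
Let $A$ be smooth with bounded derivatives and Lipschitz constant at most $1/2$. There is $m\in C_b^\infty(\Rd)$ satisfying \eqref{m}, with constants independent of the higher derivatives of $A$.
\end{lemma}

\begin{proof}
The equation for $Y$ generates a stochastic flow of diffeomorphisms $\Xi_t$, and the derivatives of $\Xi_t^{-1}$ have moments bounded uniformly in the space variable and in $t\le1$; see \cite{Ku19}. Hence the measure $\int\Pp^x(Y_t\in\cdot)\,dx$ has the density $m_t=\Ee|\det D\Xi_t^{-1}|\in C_b^\infty$. It satisfies $m_0=1$ and $\partial_tm_t=L^*m_t$. We need bounds on $m_t$ which involve only the Lipschitz constant of $A$.

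Fix $y$ and $\ell\le2$. Suppose that a smooth function $F$ satisfies
\begin{equation}\label{F}
\int|D^kF(x)|\Big(1+\frac{|x-y|}\ell\Big)^{\alpha/2}dx\le\ell^{-k},\qquad k=0,1,2 .
\end{equation}
We claim that
\begin{equation}\label{comm}
\|(L-L_y)F\|_1\lesssim\ell^{\gamma-\alpha}.
\end{equation}
The jumps with $|z|>1$ contribute $O(1)$. For $|z|\le1$ put $A_u(x)=A(y)+u(A(x)-A(y))$. The difference of the second differences in $LF(x)$ and $L_yF(x)$ equals
$$
\Delta_z(x)=\int_0^1\big[\nabla F(x+A_u(x)z)-\nabla F(x-A_u(x)z)\big]\cdot(A(x)-A(y))z\,du .
$$
The bracket can also be written as $\int_{-1}^1D^2F(x+vA_u(x)z)A_u(x)z\,dv$. The maps $x\mapsto w=x+vA_u(x)z$ are uniformly bi-Lipschitz, and $\|A(x)-A(y)\|\lesssim|w-y|^{\alpha/2}+|z|$. Changing variables and using \eqref{F}, we get
$$
\|\Delta_z\|_1\lesssim\min\Big\{1,\ (\ell^{\alpha/2}+|z|)\frac{|z|}\ell,\ (\ell^{\alpha/2}+|z|)\frac{|z|^2}{\ell^2}\Big\}.
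$$
The region $|z|\le\ell$ contributes at most $C\ell^{-\alpha/2}$ to the integral against $\nu$. For $|z|>\ell$ the right side is at most a constant times
$$
\big(1\wedge|z|^2/\ell\big)+\big(\ell^{\alpha/2}|z|/\ell\big)^{2\gamma/\alpha}.
$$
Since $2\gamma/\alpha<\alpha\wedge1$, the integral of this expression is at most $C\ell^{\gamma-\alpha}$. This proves \eqref{comm}.

For $h\le1$ let $F_u=(q_u^y*\omega_h)(\cdot-y)$, so that $\partial_uF_u=L_yF_u$. Differentiating $s\mapsto\int m_sF_{t-s}$ gives
\begin{equation}\label{mduh}
m_t*\omega_h(y)-1=\int_0^t\int m_s(x)\,(L-L_y)F_{t-s}(x)\,dx\,ds .
\end{equation}
By \eqref{frozen}, $cF_u$ satisfies \eqref{F} with $\ell=u^{1/\alpha}+h$. Letting $h\to0$ we obtain
$$
\|m_t-1\|_\infty\le Ct^{\gamma/\alpha}\sup_{s\le t}\|m_s\|_\infty .
$$
The supremum is finite. Hence $|m_t-1|\le1/2$ for $t\le t_*$, where $t_*\in(0,1]$ does not depend on the higher derivatives of $A$.

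Now repeat \eqref{mduh} with $\partial_iF_u$ in place of $F_u$. This function has integral zero, and $c\ell\,\partial_iF_u$ satisfies \eqref{F}. Thus for $t\le t_*$
$$
|\nab(m_t*\omega_h)(y)|\lesssim\int_0^\infty(u^{1/\alpha}+h)^{\gamma-\alpha-1}\,du\lesssim h^{\gamma-1}.
$$
By the Gauss--Weierstrass characterization of H\"older spaces, $\|m_t\|_{C^\gamma}\lesssim1$. The function $m=t_*^{-1}\int_0^{t_*}m_t\,dt$ satisfies $L^*m=(m_{t_*}-1)/t_*$, so it has all the required properties.
\end{proof}

\end{document}
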